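\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_p}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathcal E}
\newcommand{\tod}{\rightsquigarrow}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Leibniz rule without suspension in unstable spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Leibniz rule for composition is proved on all pages of the $p$-lower central series spectral sequence for spheres (odd-dimensional if $p$ is odd), with no assumption that the second factor is a suspension. If the first factor has filtration $k\geq r$, the rule for $d^r$ persists $k+1-r$ dimensions beyond the range of geometric compositions. In general this bound cannot be raised by one. A similar rule is proved for the Bousfield--Kan spectral sequence of any simply connected space.
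\end{abstract}

\maketitle

\section{Introduction}

Products are one of the few general tools for computing differentials. In the stable Adams spectral sequence every $d^r$ is a derivation. Unstably, a class $a$ of degree $t$ can be composed with classes on $S^t$, but $d^ra$ has degree $t-1$. For this reason the Leibniz rule is stated only when the second factor is a suspension. In this form it is due to Bousfield and Kan \cite{BK73} and, for the lower central series, to Ivanov, Mikhailov and Wu \cite{IMW}. The same form is used in the recent computations of Baer \cite[Prop.~2.2]{Baer}. In this paper we remove the restriction.

Fix a prime $p$, and call $n\geq1$ {\bf regular} if $p=2$ or $n$ is odd. Let $E(S^n)$ be the accelerated $p$-lower central series spectral sequence of Milnor's construction $F[S^{n-1}]\simeq\Omega S^n$; in \cite{IMW} it is called $E(S^{n-1},\F)$. For regular $n$ its first page is the subspace $\Lambda(n)$ of the lambda algebra. Let $a\in\Lambda(n)$ have filtration $k$ and stem $|a|$, and let $b\in\Lambda(m)$. The known rule covers $m\leq n+|a|-1$. Geometric compositions exist for $m\leq n+|a|$, and the product $ab$ lies in $\Lambda(n)$ for $m\leq n+|a|+k$ \cite{Singer}.

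We show (Theorem \ref{main}) that if $n,m$ are regular, $a$ and $b$ survive to $E^r$, and
\begin{equation}\label{range}
m\leq n+|a|+\max(0,\,k+1-r),
\end{equation}
then $ab$ survives to $E^r(S^n)$ and
$$d^r(ab)=(-1)^{|b|}\,d^r(a)\,b+a\,d^r(b).$$
The products on the right are products of representatives in the lambda algebra. In particular, the rule holds for all geometric compositions on all pages (Corollary \ref{pages}). It does not hold in the whole range where $ab$ is defined: for $p=2$, $k=1$, $r=2$ it fails in the first dimension beyond \eqref{range} (Example \ref{ex1}). We do not claim that \eqref{range} is optimal for every $p,k,r$.

The proof goes through Theorem \ref{general}, a Leibniz rule for the Bousfield--Kan spectral sequence of an arbitrary simply connected space. That theorem also covers even spheres at odd primes, whose lower central series spectral sequence we do not treat. For the lower central series of an arbitrary simplicial group there is no such rule. Example \ref{ex2} shows that composition with a class which is not a suspension need not even be defined on the pages, contrary to the general statement in the arXiv version of \cite{IMW}.

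We use the box product of cosimplicial spaces \cite{McS} and the desuspension argument of Mathew and Stojanoska \cite{MS}. The content of Section \ref{s3} up to Proposition \ref{onto} is largely known in other forms \cite{Singer,BC,HM82,HM89}. We give proofs because we need a comparison of spectral sequences which is multiplicative on the first page, at all primes. All cohomology has coefficients in $\F$.

\section{Kleisli composition on the cosimplicial resolution}

\subsection{Towers}

A {\bf tower} is a sequence of homotopy fibre sequences $T_{s+1}\to T_s\xrightarrow{q_s}K_s$, $s\geq 0$. Its spectral sequence has $E^1_s=\pi_*K_s$. For $a\in\pi_tK_k$ and $a'\in\pi_{t-1}K_{k+r}$ we write
$$a\tod_r a'$$
if some element of $\pi_t(T_k,T_{k+r})$ projects to $a$ and has boundary projecting to $a'$. Equivalently, $a$ survives to $E^r$ and $a'$ represents $d^ra$. We have $E^r=Z^r/B^r$, where $Z^r$ consists of the elements surviving to $E^r$, and $B^r$ is spanned by the right-hand sides of relations $\tod_\ell$ with $\ell<r$.

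The suspension $\sigma$ is normalised to commute with differentials and compositions. Accordingly, for a pairing of towers of spectra we put $ab=(-1)^{|a||b|}a\wedge b$. The stable Leibniz rule then reads
\begin{equation}\label{stable}
a\tod_ra',\quad b\tod_rb'\quad\Longrightarrow\quad ab\tod_r(-1)^{|b|}a'b+ab'.
\end{equation}

\subsection{The Bousfield--Kan spectral sequence}

Let $(R,{\sf m},\eta)$ be the monad which sends a pointed space to the free topological $\F$-module on it, with $*=0$. Put $\R^qX=R^{q+1}X$, with cofaces $d^l=R^l\eta R^{q+1-l}$. Our cosimplicial objects have cofaces only. Let $\Tot_q$ be the space of cosimplicial maps $\sk_q\Delta^\bullet\to\R^\bullet X$, and let $X_s$ be the homotopy fibre of $X\to\Tot_{s-1}$. We get a tower
$$X_{s+1}\to X_s\to J_s=\Omega^s\R^sX .$$
Its spectral sequence $\E(X)$ is, from the second page on, that of \cite{BK72}. An element of $\E^1_k(X)$ of degree $t$ is a class in $\pi_{t+k}\R^kX$.

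Put $A_{k,r}=\sk_{k+r-1}\Delta^\bullet/\sk_{k-1}\Delta^\bullet$, where $Y/\emptyset=Y_+$, and let $\psi:\partial\Delta^{k+r}_+\to A_{k,r}^{k+r}$ be the projection. A cosimplicial map $\alpha:A_{k,r}\wedge S^t\to\R^\bullet X$ has a {\bf leading term} $a\in\pi_{t+k}\R^kX$, given by its component in degree $k$. It also has an {\bf obstruction} $a'$. This is the image of the fundamental class under
$$\tilde H_*(\partial\Delta^{k+r}_+\wedge S^t)\xrightarrow{\ \alpha\psi\ }\tilde H_*(\R^{k+r}X)\xrightarrow{\ {\sf m}\ }\pi_*\R^{k+r}X .$$
With suitable orientations, $a\tod_ra'$ holds if and only if such an $\alpha$ exists.

For $f:Y\to\R^jX$ and $g\in\R^iY$ define the {\bf Kleisli composition}
$$f\odot g=(R^i{\sf m}R^j)(R^{i+1}f)(g)\in\R^{i+j}X .$$
It is linear in $g$ and commutes with suspension. The monad axioms give
$$d^l(f\odot g)=\begin{cases}f\odot d^lg,& l\leq i,\\ d^{l-i}f\odot g,& l>i,\end{cases}
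\qquad\quad f\odot d^{i+1}g=d^0f\odot g .$$
The box product of pointed cosimplicial spaces $B,A$ is
$$(B\square A)^q=\bigvee_{i+j=q}B^i\wedge A^j\Big/\big((d^{i+1}y,x)\sim(y,d^0x)\big),$$
with cofaces given by the same pattern. Hence maps $\beta:B\wedge S^u\to\R^\bullet S^m$ and $\alpha:A\wedge S^m\to\R^\bullet X$ define a cosimplicial map
\begin{equation}\label{box}
(B\square A)\wedge S^u\to\R^\bullet X,\qquad (y,x,z)\mapsto\alpha(x,-)\odot\beta(y,z).
\end{equation}
The maps $\Delta^i\times\Delta^j\to\Delta^{i+j}$, $(y,x)\mapsto\frac12(y_0,\dots,y_i+x_0,\dots,x_j)$, subdivide each simplex into prisms and identify $\Delta^\bullet_+\square\Delta^\bullet_+$ with $\Delta^\bullet_+$ (see \cite{McS}).

In the stable range these constructions give the usual pairing of Adams towers. For $a\in\pi_q\R^kX$ and $b\in\pi_*\R^sS^m$ with $m\leq q$ we put
$$ab=\pm\,a\odot\sigma^{q-m}b,$$
with the sign for which $ab$ suspends to the stable product.

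\subsection{Leibniz rule for an arbitrary space}

The following lemma is a version of the argument of \cite{MS}.

\begin{lemma}\label{desusp}
Let $0\leq j\leq\max(0,k+1-r)$. There is a cosimplicial homotopy equivalence $h:A_{k,r}\to\tilde A\wedge S^j$, where $\tilde A^i=*$ for $i<k$, $\tilde A^k=S^{k-j}$, and $h$ is the standard identification in degree $k$. If $k\geq1$ and $j\leq\max(0,k-r)$, then $h\psi:\partial\Delta^{k+r}\to\tilde A^{k+r}\wedge S^j$ is homotopic to the $j$-fold suspension of a pointed map.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. Otherwise $k\geq1$, and $A_{k,r}$ is built from a point by attaching, for $k\leq i<k+r$, one free cell of dimension $i$ in cosimplicial degree $i$. Such a cell contributes a cell to degree $q$ for each injection $[i]\to[q]$, and it is attached by a single map of $S^{i-1}$ into the degree $i$ part.

The first cell is attached trivially. Suppose $i>k$ and the earlier cells have been desuspended $j$ times. The resulting spaces are $(k-j-1)$-connected. By Freudenthal's theorem, the next attaching map is homotopic to a $j$-fold suspension if $i-1-j\leq2(k-j)-1$, that is, if $i\leq2k-j$. This holds for all $i<k+r$. If $j\leq k-r$ it also holds for $i=k+r$, which gives the last assertion.
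\end{proof}

\begin{theorem}\label{general}
Let $X$ be a simply connected pointed CW complex. Let $a\in\E^1_k(X)$ have degree $t\geq2$, let $b\in\E^1_s(S^m)$ have degree $u\geq m\geq2$, and suppose that $a\tod_ra'$ and $b\tod_rb'$. If $m\leq t+\max(0,k+1-r)$, then
$$ab\tod_r(-1)^{u-m}a'b+ab'+c,$$
where $c\in\E^1_{k+s+r}(X)$ is annihilated on the first page by an iterated suspension. If $k\geq1$ and $m\leq t+\max(0,k-r)$, then $c=0$.
\end{theorem}

\begin{proof}
Suspending $b$ if necessary, we may assume that $j=m-t\geq0$. Represent the two relations by maps $\alpha:A_{k,r}\wedge S^t\to\R^\bullet X$ and $\beta:A_{s,r}\wedge S^u\to\R^\bullet S^m$. By Lemma \ref{desusp}, $\alpha$ factors up to homotopy through a map $\tilde\alpha:\tilde A\wedge S^m\to\R^\bullet X$. Using \eqref{box}, form
$$\omega:(A_{s,r}\square A_{k,r})\wedge S^{u-j}\xrightarrow{\ h\ }(A_{s,r}\square\tilde A)\wedge S^u\longrightarrow\R^\bullet X .$$

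The cells of the prismatic subdivision are products $I\times I'$ of faces. The map $\omega$ is defined on those with $\dim I<s+r$ and $\dim I'<k+r$. Extend it by the constant map to all cells with $\dim I<s$ or $\dim I'<k$. Put $q=k+s+r$. Now $\omega$ is defined on every cell of dimension less than $q$, and it is constant on every cell of dimension less than $k+s$. So it gives a map $A_{k+s,r}\wedge S^{u-j}\to\R^\bullet X$. In $\Delta^{k+s}$ only the prism $\Delta^s\times\Delta^k$ contributes, and the leading term is $\pm ab$.

The fundamental cycle of $\partial\Delta^q$ is the sum of the boundaries of the prisms $\Delta^i\times\Delta^{q-i}$. The map $\omega$ is defined on all of these prisms except $\Delta^{s+r}\times\Delta^k$ and $\Delta^s\times\Delta^{k+r}$. Therefore the obstruction is a sum of two terms.

On the boundary of the first prism, $\omega$ is the $(k-j)$-fold suspension of $\beta\psi$ followed by the linear map $a\odot-$. This term is $\pm ab'$.

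Put $Y=\tilde A^{k+r}$. The second term is the image of the fundamental class under
\begin{multline*}
S^s\wedge\partial\Delta^{k+r}_+\wedge S^{u-j}\xrightarrow{\ h\psi\ }S^s\wedge Y\wedge S^u\xrightarrow{\ b\ }Y\wedge\R^sS^m\\
\longrightarrow\R^s(Y\wedge S^m)\xrightarrow{\ \tilde\alpha\odot-\ }\R^qX .
\end{multline*}
Suppose that $h\psi$ is the $j$-fold suspension of a pointed map $\psi_0:S^{k+r-1-j}\to Y$. Then $\tilde\alpha\circ(\psi_0\wedge S^m)$ represents $\pm a'$, and naturality in $Y$ shows that the term is $\pm a'b$. By Lemma \ref{desusp} this happens under the last hypothesis of the theorem.

In general, apply $\sigma^N$, which replaces $X$ and $Y$ by $X\wedge S^N$ and $Y\wedge S^N$. The fundamental class of $\partial\Delta^{k+r}_+\wedge S^N$ is carried by a sphere. For large $N$ the resulting map $S^{k+r-1+N}\to Y\wedge S^N\wedge S^j$ is a $j$-fold suspension. So the previous argument applies, and the second term differs from $\pm a'b$ by a class killed by $\sigma^N$.

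The signs come from permutations of sphere coordinates and orientations of cells. They are the same as in the stable range, where the computation is the proof of \eqref{stable}.
\end{proof}

\section{The $p$-lower central series spectral sequence for spheres}\label{s3}

\subsection{The lambda algebra}

Let $\nu_0,\nu_1,\nu_2,\dots$ denote the generators $\lambda_0,\lambda_1,\lambda_2,\dots$ of $\Lambda$ if $p=2$, and $\mu_0,\lambda_1,\mu_1,\lambda_2,\dots$ if $p$ is odd (see \cite{6A}, with corrections in \cite{BK72}). For $a$ of length $k$ put $e(a)=|a|+k$, and write $e(i)=e(\nu_i)$. Thus $e(i)=i+1$ for $p=2$, while $e(2l-1)=2l(p-1)$ and $e(2l)=2l(p-1)+1$ for odd $p$. The function $e(i)$ is strictly increasing.

A monomial $\nu_I=\nu_{i_1}\cdots\nu_{i_s}$ is {\bf admissible} if $i_{l+1}<i_l+e(i_l)$ for all $l$. These monomials form a basis of $\Lambda$. The space $\Lambda(n)$ is spanned by $1$ and the admissible monomials with $i_1<n$, and $\Lambda^s(n)$ is its part of length $s$. The defining relations express an inadmissible $\nu_i\nu_j$ as a combination of products $\nu_{i'}\nu_{j'}$ with
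$$i<i'\leq j-e(i),\qquad e(i')+e(j')=e(i)+e(j).$$
The differential $d$ is a derivation which preserves $e$ and raises length by one.

\begin{lemma}[cf. \cite{Singer,HM82}]\label{singer}
If $a\in\Lambda(n)$, then $a\,\Lambda(n+e(a))\subseteq\Lambda(n)$. Moreover, $d\nu_n\in\Lambda(n)$ and $d\Lambda(n)\subseteq\Lambda(n)$.
\end{lemma}

\begin{proof}
For the first claim it suffices to show that $\nu_ix\in\Lambda(n)$ when $i<n$ and $x=\nu_jx'\in\Lambda(n+e(i))$ is admissible. We use induction on the length of $x$, and then descending induction on $i$. If $\nu_i\nu_j$ is admissible there is nothing to prove. Otherwise consider a term $\nu_{i'}\nu_{j'}$ of its expansion. We have $i<i'<n$, $j'<j<n+e(i')$, and
$$x'\in\Lambda(j+e(j))\subseteq\Lambda(n+e(i')+e(j')).$$
So $\nu_{j'}x'\in\Lambda(n+e(i'))$ by the first induction, and $\nu_{i'}\nu_{j'}x'\in\Lambda(n)$ by the second.

Next, $d\nu_n$ is a combination of products $\nu_i\nu_j$ with $e(i)+e(j)=e(n)$. Thus $i,j<n$, and $d\nu_n\in\Lambda(n)$. The last claim follows by induction on length.
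\end{proof}

\subsection{The tower and its $k$-invariants}

Let $\gamma_w$ be the $w$th term of the $p$-lower central series, and $L_w=\gamma_w/\gamma_{w+1}$. We use two results of \cite{6A} (see also \cite{BK72,Curtis}).

\smallskip
{\bf (A)} For regular $n$, the homotopy groups of $L_wF[S^{n-1}]$ vanish unless $w$ is a power of $p$, and $\pi_{n-1+*}L_{p^s}F[S^{n-1}]=\Lambda^s(n)$. Suspension induces the inclusions of these subspaces of $\Lambda$, composition induces the product, and $d^1=d$.

{\bf (B)} The stable $p$-lower central series tower $\mathcal T_{s+1}\to\mathcal T_s\to\mathcal K_s$ of the sphere spectrum is an Adams resolution. That is, the modules $P_s=H^*(\Sigma^s\mathcal K_s)$ form a free resolution of $\F$ over the Steenrod algebra $\mathcal A$.
\smallskip

For regular $n$ put $T_s=\overline W\gamma_{p^s}F[S^{n-1}]$ and $K_s=\overline WL_{p^s}F[S^{n-1}]$. By (A), the inclusion $\gamma_{p^{s+1}}\subseteq\gamma_{p^s+1}$ is a weak equivalence. So these spaces form a tower with $T_0\simeq S^n$, whose spectral sequence is $E(S^n)$. The central extension
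$$L_{p^{s+1}}\to\gamma_{p^s}/\gamma_{p^{s+1}+1}\to\gamma_{p^s}/\gamma_{p^{s+1}}\simeq L_{p^s}$$
is classified by a map $\kappa_s:K_s\to BK_{s+1}$. It extends to a map $\bar\kappa_s$ on the mapping cone $K_s/T_s$, and
\begin{equation}\label{kinv}
q_{s+1}\ \text{ is adjoint to }\ \Sigma T_{s+1}\longrightarrow K_s/T_s\xrightarrow{\ \bar\kappa_s\ }BK_{s+1}.
\end{equation}
These maps commute with suspension.

We will use that a linear map of simplicial or topological $\F$-vector spaces is determined up to homotopy by its effect on homotopy groups. In particular, by (A), suspension embeds $K_s$ as a direct factor of its stable counterpart. Hence the unstable $\kappa_s$ is determined by the stable one.

Substitution of words into words gives maps
$$\gamma_vF[Y]\wedge\gamma_wF[Y']\to\gamma_{vw}F[Y\wedge Y'],$$
which are homomorphisms in the second variable. They define a pairing of the stable tower with itself, inducing the product of $\Lambda$. For a spectrum $Z$, the stable $k$-invariants define a differential $\delta$ on $[Z,\mathcal K_\bullet]_*=\Lambda\otimes H^*Z$. Left multiplication by $a\in\Lambda$ is a linear map of layers, so the stable Leibniz rule gives
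\begin{equation}\label{delta}
\delta(az)=(-1)^{|z|}\,d(a)z+a\,\delta(z),\qquad \delta(1\otimes\xi)=\sum_i\nu_i\otimes\theta_i\xi .
\end{equation}
The second formula defines operations $\theta_i\in\mathcal A$ of degree $e(i)$.

\begin{lemma}\label{excess}
The operation $\theta_i$ annihilates all classes of degree at most $i$ in unstable modules.
\end{lemma}

\begin{proof}
Let $\iota_n$ be the fundamental class of $K(\F,n)$. If $n\leq i$ is regular, then $\nu_i\notin\Lambda(n)$. Since $\kappa_0$ commutes with suspension, $\theta_i\iota_n=0$. The case $i=0$ is trivial, so it remains to treat odd $p$ and even $i\geq2$. Since $\theta_i\iota_{i-1}=0$, the admissible monomials in $\theta_i$ have excess at least $i$. Their degree is odd, and excess is congruent to degree modulo $2$. So their excess is greater than $i$.
\end{proof}

\subsection{An unstable resolution}

Let $\Omega$ be the left adjoint of $\Sigma$ on the category $\mathcal U$ of unstable modules. It is right exact and preserves free modules. For free $Q$ there is a natural exact sequence
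\begin{equation}\label{phi}
0\to\Phi Q\to Q\to\Sigma\Omega Q\to0,
\end{equation}
where the exact functor $\Phi$ moves degree $q\geq1$ to degree $q+e(q-1)$ \cite[Ch.~1]{Sch}.

For any $n\geq0$, let $P_s(n)$ be the free unstable module on generators $\nu_I^*$ of degree $n+e(\nu_I)$, one for each admissible $\nu_I\in\Lambda^s(n)$. It is a quotient of $\Sigma^nP_s$, and for unstable $M$ we have
$$\Hom(P_s(n),M)=\bigoplus_{\nu_I\in\Lambda^s(n)}\nu_I\otimes M^{n+e(\nu_I)} .$$
The differential $\delta$ preserves these subspaces. Indeed, if $\theta_i$ is nonzero on $M^{n+e(\nu_I)}$, then $i<n+e(\nu_I)$ by Lemma \ref{excess}, and $\nu_I\nu_i\in\Lambda(n)$ by Lemma \ref{singer}. So $P_\bullet(n)$ is a quotient complex of $\Sigma^nP_\bullet$.

\begin{prop}\label{res}
For all $n\geq0$ the complex $P_\bullet(n)$ is a resolution of $\Sigma^n\F$, and $\theta_n\iota_{n+1}\neq0$.
\end{prop}

\begin{proof}
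Put $n'=n+e(n)$. We have $\Lambda(n+1)=\Lambda(n)\oplus\nu_n\Lambda(n')$, and $d(\nu_n)\Lambda(n')\subseteq\Lambda(n)$ by Lemma \ref{singer}. So \eqref{delta} gives an exact sequence of complexes
\begin{equation}\label{ehp}
0\to P_{\bullet-1}(n')\to\Omega P_\bullet(n+1)\to P_\bullet(n)\to0 .
\end{equation}
Call the part of $P_\bullet(n)$ of internal degree $n+v$ its part of {\bf weight} $v$. It vanishes for $v<0$ and is $\F$ for $v=0$. We prove by induction on $v>0$ that it is acyclic for all $n$.

Suppose that $e(n)\neq v$. Consider \eqref{ehp} in degree $n+v$, and \eqref{phi} for $Q=P_\bullet(n+1)$ in degree $n+1+v$. The left-hand term of each sequence is zero or a part of weight strictly between $0$ and $v$, so it is acyclic. Hence $P_\bullet(n)$ and $P_\bullet(n+1)$ have the same homology in weight $v$.

There is at most one $n$ with $e(n)=v$. Therefore every $P_\bullet(n)$ has, in weight $v$, the homology of either $P_\bullet(0)$ or $P_\bullet(N)$ with $N$ large. The first complex is $\F$, concentrated in weight $0$. The second agrees in weight $v$ with $\Sigma^NP_\bullet$, and is acyclic there by (B).

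Finally, $H_2P_\bullet(n)=0$, so \eqref{ehp} shows that $\nu_n^*$ is not a boundary in $\Omega P_\bullet(n+1)$. Hence it is not a boundary in $P_\bullet(n+1)$, and by exactness it is not a cycle there. Its differential is $\pm\theta_n\iota_{n+1}$.
\end{proof}

Let $U(M)$ be the free unstable algebra on an unstable module $M$. We use the following theorem of Massey and Peterson \cite{MP} (for odd $p$ see \cite{Barcus,HM89}).

\smallskip
{\bf (C)} Let $q:T\to K$ be a map of simply connected spaces of finite type, where $K$ is a product of mod $p$ Eilenberg--MacLane spaces. Write $H^*K=U(Q)$, with $Q$ free on the fundamental classes. Suppose that $q^*$ identifies $H^*T$ with $U(Q/Z)$ for a submodule $Z\subseteq Q$. If $T'$ is the homotopy fibre of $q$, then the map $Z\subseteq H^*(K,T)\to H^{*-1}T'$ induces an isomorphism $U(\Omega Z)\cong H^*T'$.

\begin{prop}\label{onto}
For regular $n\geq2$ the maps $q_s^*:H^*K_s\to H^*T_s$ are surjective.
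\end{prop}

\begin{proof}
The spaces $T_s$ and $K_s$ are $(n-1)$-connected and of finite type. We have $H^*K_s=U(\Omega^sP_s(n))$ and $H^*BK_{s+1}=U(\Omega^sP_{s+1}(n))$, and $\kappa_s^*$ is induced by the differential of $\Omega^sP_\bullet(n)$. By Proposition \ref{res} and $s$ applications of \eqref{phi}, this complex is exact in homological degrees greater than $s$.

Let $Z_s$ and $M_s$ be the image and the cokernel of $\Omega^sP_{s+1}(n)\to\Omega^sP_s(n)$. We claim that $q_s^*$ identifies $H^*T_s$ with $U(M_s)$. For $s=0$ this says that $H^*S^n=U(\Sigma^n\F)$, which holds because $n$ is regular.

Assume the claim for $s$. By exactness, $Z_s$ is the cokernel of $\Omega^sP_{s+2}(n)\to\Omega^sP_{s+1}(n)$, so $\Omega Z_s=M_{s+1}$. By (C), $H^*T_{s+1}=U(M_{s+1})$. The group $H^*(K_s,T_s)$ embeds in $H^*K_s$, so $\bar\kappa_s^*$ is determined by $\kappa_s^*$. Now \eqref{kinv} shows that $q_{s+1}^*$ is induced by the projection $\Omega^{s+1}P_{s+1}(n)\to M_{s+1}$.
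\end{proof}

\subsection{Comparison of the two spectral sequences}

The stable first page of $\E$ for the sphere is the unnormalised cobar complex $C$, which is the tensor algebra on the dual Steenrod algebra $\mathcal A_*$. The first formula of \eqref{delta} holds for this tower too. The second is replaced by $\delta(1\otimes\xi)=\sum_xx\otimes\theta_x\xi$, where $x$ and $\theta_x$ run, up to sign, through dual bases of the positive parts of $\mathcal A_*$ and $\mathcal A$.

Following Priddy \cite{Priddy}, define an algebra homomorphism
$$\rho:C\to\Lambda,\qquad\rho(x)=\sum_i\pm\langle x,\theta_i\rangle\nu_i\quad(x\in\mathcal A_*).$$
The signs are chosen so that $\rho\otimes1$ carries one expression for $\delta(1\otimes\xi)$ to the other. Expanding $\delta^2(1\otimes\xi)=0$ in both towers, we get
$$\sum_x\pm(\rho\,dx-d\rho\, x)\otimes\theta_x=0 .$$
So $\rho d=d\rho$ on the generators of positive degree. On the generator of degree $0$ both sides vanish. Thus $\rho$ is a chain map, and by \eqref{delta} the map $\rho\otimes1$ commutes with $\delta$. We also write $\rho$ for its composite with the stabilisation $\E^1(S^n)\to C$. This composite preserves products and kills every class annihilated by an iterated suspension.

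\begin{lemma}\label{image}
$\rho(\E^1(S^n))=\Lambda(n)$.
\end{lemma}

\begin{proof}
For $\xi\in\tilde H^*Y$ let $[\xi]\in\tilde H^*RY$ be its linear extension. If $\iota\in H^nS^n$ is the generator and $y\in\pi_*\R^sS^n$, then
$$\rho(y)=\sum\pm\big\langle y,[\theta_{i_s}[\cdots[\theta_{i_1}[\iota]]\cdots]]\big\rangle\,\nu_{i_1}\cdots\nu_{i_s},$$
where the sum is over all sequences. By Lemma \ref{excess}, a coefficient vanishes unless
$$i_l<n_l:=n+e(i_1)+\dots+e(i_{l-1})\quad\text{for all } l .$$
In that case the monomial lies in $\Lambda(n)$ by Lemma \ref{singer}.

Conversely, an admissible monomial of $\Lambda(n)$ satisfies these inequalities. So $\theta_{i_l}\iota_{n_l}\neq0$ by Proposition \ref{res}, and there are $y_l\in\pi_*\R^1S^{n_l}=\tilde H_*K(\F,n_l)$ with $\rho(y_l)=\nu_{i_l}$. The product of the $y_l$ maps to the given monomial.
\end{proof}

\begin{prop}\label{compare}
Let $n\geq2$ be regular. There is a morphism of spectral sequences $g:E(S^n)\to\E(S^n)$ with $\rho g={\rm id}$ on the first page. It is an isomorphism from the second page on. Consequently, both $g$ and $\rho$ preserve all relations $\tod_r$.
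\end{prop}

\begin{proof}
Put $X=S^n$. The obstruction to lifting from $\Tot_s$ to $\Tot_{s+1}$ is a map to $BJ_{s+1}:=\Omega^s\R^{s+1}X$. It gives the tower $X_\bullet$ maps $\kappa_s$ and $\bar\kappa_s$ satisfying \eqref{kinv}.

Let $\varphi_s:J_s\to K_s$ and $B\varphi_{s+1}:BJ_{s+1}\to BK_{s+1}$ be the linear maps which induce $\rho$ on homotopy groups. Then
$$\kappa_s\varphi_s\simeq(B\varphi_{s+1})\kappa_s .$$
Indeed, this holds stably because $\rho\otimes1$ commutes with $\delta$, and $BK_{s+1}$ is a direct factor of its stable counterpart.

We construct maps $f_s:T_s\to X_s$ and $g_s:K_s\to J_s$, with homotopies $g_sq_s\simeq q_sf_s$, such that $\varphi_sg_s\simeq{\rm id}$. For $s=0$ take the evident equivalences. Given stage $s$, let $f_{s+1}$ be the induced map of homotopy fibres. By \eqref{kinv}, the map $\varphi_{s+1}q_{s+1}f_{s+1}$ is adjoint to the restriction to $\Sigma T_{s+1}$ of
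$$K_s/T_s\longrightarrow J_s/X_s\xrightarrow{\ \bar\kappa_s\ }BJ_{s+1}\xrightarrow{B\varphi_{s+1}}BK_{s+1}.$$
On $K_s$ this composite is $(B\varphi_{s+1})\kappa_sg_s\simeq\kappa_s$. By Proposition \ref{onto}, $H^*(K_s,T_s)$ embeds in $H^*K_s$, so the composite is homotopic to $\bar\kappa_s$. Hence $\varphi_{s+1}q_{s+1}f_{s+1}\simeq q_{s+1}$.

By Lemma \ref{image} we can write $J_{s+1}\simeq K_{s+1}\times J'$, where $\varphi_{s+1}$ is the projection and $J'$ is a product of mod $p$ Eilenberg--MacLane spaces. By Proposition \ref{onto}, the $J'$-component of $q_{s+1}f_{s+1}$ extends over $K_{s+1}$. Together with the identity of $K_{s+1}$, this extension defines $g_{s+1}$.

The resulting map of towers induces $g$. Since $\rho$ is a chain map and $\rho g={\rm id}$, the map $g$ is injective on the second page. By \cite{BK72}, for regular $n$ the group $\E^2_s(S^n)$ in degree $t$ is ${\rm Ext}^s_{\mathcal U}(\Sigma^n\F,\Sigma^{t+s}\F)$. By Proposition \ref{res}, the same is true of $E^2_s(S^n)$. These groups are finite, so $g$ is an isomorphism on the second page, with inverse induced by $\rho$. It is then an isomorphism on all later pages.
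\end{proof}

\subsection{Leibniz rule without suspension}

\begin{theorem}\label{main}
Let $n,m\geq2$ be regular, and let $a\in\Lambda^k(n)$ and $b\in\Lambda(m)$ be homogeneous. Suppose that $a\tod_ra'$ in $E(S^n)$ and $b\tod_rb'$ in $E(S^m)$. If
$$m\leq n+|a|+\max(0,\,k+1-r),$$
then in $E(S^n)$ we have
$$ab\tod_r(-1)^{|b|}a'b+ab' .$$
\end{theorem}

\begin{proof}
By Proposition \ref{compare}, $ga\tod_rga'$ in $\E(S^n)$ and $gb\tod_rgb'$ in $\E(S^m)$. Theorem \ref{general}, with $t=n+|a|$, gives
$$ga\cdot gb\tod_r(-1)^{|b|}\,ga'\cdot gb+ga\cdot gb'+c .$$
Apply $\rho$. It preserves products and the relation $\tod_r$, and $\rho g={\rm id}$. Finally, $\rho(c)=0$ because $c$ is annihilated by an iterated suspension.
\end{proof}

For $m=n+|a|$, the product $ab$ is the Kleisli composition $a\odot b$ of \cite{IMW}, by (A). In this range the theorem passes to the pages.

\begin{cor}\label{pages}
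Let $n,m\geq2$ be regular, $a\in E^r(S^n)$ and $b\in E^r(S^m)$, with $m\leq n+|a|$. Multiplication of representatives in $\Lambda$ gives well-defined elements $ab$, $d^r(a)b$ and $a\,d^r(b)$ of $E^r(S^n)$, and
$$d^r(ab)=(-1)^{|b|}d^r(a)\,b+a\,d^r(b).$$
\end{cor}

\begin{proof}
Use the same letters for representatives, and let $a\tod_ra'$ and $b\tod_rb'$. By Theorem \ref{main}, $ab$, $ab'$ and $(-1)^{|b|}a'b+ab'$ lie in $Z^r$. Hence so does $a'b$.

Let $\ell<r$, so that $a\tod_\ell0$ and $b\tod_\ell0$. If $x\tod_\ell x'$ in $E(S^n)$ and $m\leq n+|x'|+1$, then $xb\tod_\ell\pm x'b$. If $y\tod_\ell y'$ in $E(S^m)$, then $ay\tod_\ell ay'$. So $ab$ and $ab'$ are well defined modulo $B^r$, and $a'b$ modulo $B^r$ does not depend on the choice of $a'$. If $b\in B^r$, we may take $b'=0$. Then $\pm a'b$ represents $d^r$ of $ab\in B^r$, so $a'b\in B^r$.
\end{proof}

\section{Limits of the Leibniz rule}

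\begin{example}\label{ex1}
The bound in Theorem \ref{main} cannot be raised by one. Let $p=2$, $r=2$, and take the cycles $a=\lambda_7\in\Lambda(24)$ and $b=\lambda_{31}\in\Lambda(32)$. Here $m=n+|a|+1$, and
$$ab=\sum_{j\geq0}\binom{15-j}{j}\lambda_{23-j}\lambda_{15+j}\in\Lambda(24).$$
Let $a\tod_2a'$ and $b\tod_2b'$. Since $|a'|=6$ and $|b'|=30$, we have $a'\in\Lambda(23)$ and $b'\in\Lambda(31)$. As $e(a')=9$ and $e(a)=8$, Lemma \ref{singer} shows that $a'b+ab'\in\Lambda(23)$.

The Hopf invariant $H:\Lambda(24)\to\Lambda(47)$ kills $\Lambda(23)$ and sends an admissible monomial $\lambda_{23}x$ to $x$. It commutes with all differentials (\cite{Curtis,PW}; see \cite[Prop.~2.1]{Baer}). We have $H(ab)=\lambda_{15}$. So the relation $ab\tod_2a'b+ab'$ would imply $\lambda_{15}\tod_20$. This contradicts the stable differential $d^2h_4=h_0h_3^2\neq0$ of Adams \cite{Adams}.
\end{example}

\begin{example}\label{ex2}
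In Corollary \ref{pages}, $F[S^{n-1}]$ cannot be replaced by an arbitrary simplicial group. Fix $r\geq1$ and $t\geq2$, with $t$ even if $p$ is odd. Let $z_0$ and $z$ be the generators of $F[S^0\vee S^{t-1}]$ in dimensions $0$ and $t-1$. Let $y=[z,z_0,\dots,z_0]$ be the commutator of weight $p^r$, where $z_0$ stands for its iterated degeneracy. Form $G$ by adjoining a free generator $x$ of dimension $t$ with $d_0x=y$ and $d_ix=1$ for $i>0$.

The class $a\in\pi_tL_1G$ of $x$ survives to $E^r(G)$. Take $b=\nu_t\in\pi_{pt}L_pF[S^t]$. We claim that the Kleisli composition $a\odot b\in\pi_{pt}L_pG$ does not lift to $\pi_{pt}(\gamma_pG/\gamma_{p^{r+1}}G)$.

Let $I$ be the augmentation ideal of the group algebra $\F G$. The first page of the $I$-adic spectral sequence is the free associative algebra on $z_0,z,x$. The embedding of $L_p$ into the $p$th tensor power is injective on $\pi_{pt}$ for $F[S^t]$, because the quotient is a functor of degree $p$ and has no homotopy above dimension $pt$. So $g\mapsto g-1$ takes $a\odot b$ to a nonzero multiple of $x^p$, and a lift of $a\odot b$ would give a lift of $x^p$ to $I^p/I^{p^{r+1}}$.

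The first nonzero differential of this multiplicative spectral sequence sends $x$ to the ring commutator $\bar y=[z,z_0,\dots,z_0]$. It sends $x^p$ to $\sum_ix^i\bar yx^{p-1-i}\neq0$, which has weight $p+p^r-1<p^{r+1}$. This proves the claim.

Thus, for every $p$, Kleisli composition does not induce a pairing on $E^1(G)$ when $r=1$. For $p=2$ and $t=3$ the class $b=\lambda_3$ detects the Hopf map $S^7\to S^4$ and lives on all pages, so we get a counterexample on every page. The proof in the arXiv version of \cite{IMW} uses a monad structure on the quotients $\gamma_{p^k}/\gamma_{p^{k+r}}$. This structure does not exist, because $[\gamma_1,\gamma_{p^r}]$ is not contained in $\gamma_{p^{r+1}}$. The example does not concern the formula of \cite{IMW} for suspended $b$.
\end{example}

\end{document}
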